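\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Moments of unbounded order and tails of aggregated superpositions of Ornstein-Uhlenbeck type processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integrated and partial sum supOU processes are intermittent: a moment of fixed high order $q$ grows roughly as $t^{q-\alpha}$. We determine these moments uniformly in the order. An exact asymptotic formula holds up to the sharp threshold $q\approx\alpha\log_2t$, and we give a necessary and sufficient condition for it to hold for all higher orders at once. Without this condition, the $L^q$ norms are still given, uniformly in $q$, by those of the driving L\'evy process at a small time. We also find the exact tail asymptotics behind intermittency, and characterize when a single jump governs the entire far tail.
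\end{abstract}

\section{Introduction}
A superposition of Ornstein-Uhlenbeck type processes (supOU process) is a stationary process $X$ built from two ingredients. A L\'evy process $L$ fixes its marginal distribution, and a probability measure $\pi$ on $(0,\infty)$ fixes its correlation function. These processes are due to Barndorff-Nielsen \cite{BN}. They allow for long-range dependence and serve as models of stochastic volatility, where the quantity of interest is the aggregate of $X$ over time.

In this paper $Y$ is either the \emph{integrated process} or the \emph{partial sum process} of a centered non-Gaussian supOU process with $\pi((0,w])\sim w^\alpha\ell(1/w)$ as $w\to0$. Here $\alpha>0$ and $\ell$ is slowly varying. Grahovac, Leonenko, Sikorskii and Taqqu \cite{GLST} proved that, if the cumulant function of $X$ is analytic at the origin, then
\begin{equation}\label{old}
\tau_Y(q):=\lim_{t\to\infty}\frac{\log\E|Y(t)|^q}{\log t}=q-\alpha
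\end{equation}
for every fixed $q\ge q^*$, where $q^*$ is the first even integer above $2\alpha$. Since $\tau_Y(q)/q$ is not constant, $Y$ is called \emph{intermittent}. For the integrated process, Grahovac, Leonenko and Taqqu later computed $\tau_Y$ at all positive orders under further conditions \cite{GLT1}, and treated infinite variance \cite{GLT2}. Limit theorems under weaker assumptions are given in \cite{GM}.

These moment results concern one order at a time. We let $q$ depend on $t$ in an arbitrary way. Let $m_q$ be the $q$-th absolute moment of the L\'evy measure of $L$, and let $\beta$ be the Blumenthal-Getoor index of $L$, with $\beta=2$ if $L$ has a Gaussian part. Fix
\[
q_0>q_c:=\max\{2\alpha,\,1+\alpha,\,\beta\}.
\]
In the regimes of \cite{GLT1}, $q_c$ is the order at which intermittency sets in. The relation we study is
\begin{equation}\label{main}
\E|Y(t)|^q\sim K_q\,m_q\,t^{q-\alpha}\ell(qt),\qquad
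K_q=\frac{\alpha}{q-\alpha}\int_0^\infty(1-e^{-w})^{q-1}w^{\alpha-q}\,dw .
\end{equation}
For fixed $q$ it is the sharpening of \eqref{old} that the cumulants in \cite{GLST} suggest. We prove the following about its uniformity.
\begin{itemize}
\item Relation \eqref{main} holds uniformly for $q_0\le q\le c\log t$ if $c<\alpha/\log2$, and this constant cannot be increased (Theorem \ref{T1}).
\item Uniformly over \emph{all} finite moments of order $q\ge q_0$,
\begin{equation}\label{norm}
\|Y(t)\|_q\sim K_q^{1/q}\,t\,\|L(\lambda_t)\|_q,\qquad\lambda_t=\pi((0,1/t])
\end{equation}
(Theorem \ref{T2}). So the high moments of $Y$ at a large time are those of $L$ at a small time.
\item Under exactly the hypotheses of \cite{GLST}, there is a necessary and sufficient condition for \eqref{main} to hold uniformly over all $q\ge q_0$ (Theorem \ref{T3}). Gamma, inverse Gaussian and normal inverse Gaussian marginals satisfy it for every $\alpha$.
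\end{itemize}

We then turn to the tails. In \cite{GLT3}, $\tau_Y$ is used to bound the probability that $|Y(t)|$ is of order $t^s$, with lower bounds only at the exposed points of the Legendre transform of $\tau_Y$. Theorem \ref{T4} gives the exact asymptotics from the central scale up to the scale $t$, and shows that the Legendre transform can give the wrong exponent. Theorem \ref{T5} characterizes when the formula extends to the whole half-line.

The moment estimates rest on an inequality of Lata\l a \cite{La}. The tail formula is of the type known for independent summands \cite{Na,Ro}. The closest work for dependent ones is that of Lifshits and Nikitin \cite{LN} on Poisson Telecom processes, and the first case in the proof of Theorem \ref{T4} uses the same truncation. The convolution conditions in Theorems \ref{T3} and \ref{T5} are modeled on \cite{CNW} and on the O-subexponentiality of \cite{SW,WY}, where a single fixed law is considered.

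Section \ref{S2} collects estimates for infinitely divisible variables. Section \ref{S3} describes the kernels of the aggregated processes. Moments are treated in Section \ref{S4} and tails in Section \ref{S5}. The positive constants $c,C$ may change from line to line. Uniform statements are proved along arbitrary sequences of parameters, passing to subsequences when needed.

\section{Intermittency and large jumps}\label{S2}
Let $Z$ be centered and infinitely divisible, with Gaussian variance $\sigma^2$ and L\'evy measure $\nu$. Its \emph{jumps} are the points of the Poisson measure with intensity $\nu$ in its L\'evy-It\^o decomposition. Put $\bar\nu(h)=\nu(|y|>h)$ and
\[
k_p(Z)=\sigma^2\1_{\{p=2\}}+\int|y|^p\nu(dy),\qquad
\eta_Z(h)=\frac{\sigma^2}{h^2}+\int\min\Big\{\frac{y^2}{h^2},\frac{|y|}h\Big\}\nu(dy).
\]
Note that $\bar\nu\le\eta_Z$, that $h\eta_Z(h)$ is nonincreasing, and that $h^2\eta_Z(h)$ is nondecreasing. Intermittency will come from the fact that high moments of $Y(t)$ are produced by a few jumps. This section gives the tools for isolating them.

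\begin{lemma}\label{Lat}
For $q\ge2$, with absolute constants,
\[
\|Z\|_q\asymp\Theta_q(Z):=\sup_{2\le p\le q}\frac qp\Big(\frac{k_p(Z)}q\Big)^{1/p}.
\]
\end{lemma}
\begin{proof}
By \cite[Corollary 2]{La}, for i.i.d.\ symmetric $\zeta_i$ and $n\ge q$, the norm $\|\zeta_1+\dots+\zeta_n\|_q$ is comparable, with absolute constants, to $\sup_{2\le p\le q}(q/p)(n\E|\zeta_1|^p/q)^{1/p}$. If $\sigma=0$ and $\nu$ is finite and symmetric, give $\zeta_1$ the law $\nu/n+(1-\nu(\R)/n)\delta_0$ and let $n\to\infty$. Infinite symmetric $\nu$ follow by monotone approximation. Symmetrization changes each side by at most a factor $2$. Finally, a Gaussian part contributes a term of order $\sigma\sqrt q$ to each side.
\end{proof}

\begin{lemma}\label{One}
Fix $p\in[1,2]$, with $p=2$ if $\sigma>0$. Let $Z$, $q\ge p$ and $h$ vary so that
\[
k_p(Z)\le h^p,\qquad q^2h=o\big(k_q(Z)^{1/q}\big),\qquad 2^q\bar\nu(h)\to0 .
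\]
Then $\E|Z|^q\sim k_q(Z)$.
\end{lemma}
\begin{proof}
Let $B$ be the sum of the jumps with $|y|>h$, and put $k=\int_{|y|>h}|y|^q\nu(dy)$. Then $0\le k_q(Z)-k\le h^q$, so $k\sim k_q(Z)$. Conditioning on the number $j$ of these jumps and using $j\le2^{j-1}$,
\[
e^{-\bar\nu(h)}k\le\E|B|^q\le k\sum_{j\ge1}\frac{j^q\bar\nu(h)^{j-1}}{j!}\le k\,e^{2^q\bar\nu(h)} .
\]
The variable $Z-B$ has mean at most $h$ in absolute value, and its centered version has $k_r\le h^r$ for all $r\ge2$. By Lemma \ref{Lat}, $\|Z-B\|_q\le Cqh=o(\|B\|_q/q)$. Hence $\|Z\|_q=(1+o(1/q))\|B\|_q$.
\end{proof}

The next bound is of Fuk-Nagaev type; see \cite{Na}.

\begin{lemma}\label{FN}
Let $\eta=\eta_Z(h)\le1$. Let $A$ be $Z$ minus the sum of its jumps in $(h,\infty)$, or minus the sum of its jumps in $\{|y|>h\}$. Then, for $s\ge0$,
\[
\E e^{sA/h}\le\exp(e^s\eta),\qquad P(A>sh)\le e\,\eta^s,\qquad\E|A|\le3h\sqrt\eta .
\]
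\end{lemma}
\begin{proof}
Take $h=1$. In $\log\E e^{sA}$ the Gaussian term is at most $e^s\sigma^2$. The integrand with respect to $\nu$ is at most $e^sy^2$ for $|y|\le1$, and at most $s|y|$ for $|y|>1$. This gives the first bound. The second is Markov's inequality with exponent $\log(1/\eta)$. For the third, estimate the Gaussian part and the small jumps in $L^2$, and the rest in $L^1$.
\end{proof}

\begin{lemma}\label{Time}
Let $L$ be a centered non-Gaussian L\'evy process with all moments finite, and $m_p=k_p(L(1))$. Let $\lambda\to0$ and $q\to\infty$ in any manner.

{\rm(a)} Suppose that, for fixed $C_0,p_0,\eps>0$ and $\delta\in(0,1]$, we have $k_2(Z)\le C_0\lambda^\delta$ and $k_p(Z)\le C_0\lambda m_p\eps^{p/2}$ for $p\ge p_0$. Then $\limsup\|Z\|_q/\|L(\lambda)\|_q\le C\sqrt\eps$, with $C$ absolute.

{\rm(b)} For each fixed $a>0$, $\|L(a\lambda)\|_q\sim\|L(\lambda)\|_q$.
\end{lemma}
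\begin{proof}
(a) Choose $P\ge\max\{p_0,2\}$ with $C_0^{1/P}\le2$. The terms of $\Theta_q(Z)$ with $p\ge P$ are at most $2\sqrt\eps\,\Theta_q(L(\lambda))$. For $p\le P$ we have $k_p\le k_2+k_P=O(\lambda^\delta)$, so these terms are $O(q(\lambda/q)^{\delta/P})$. They are negligible, because $\Theta_q(L(\lambda))\ge c\,q(\lambda/q)^{1/P'}$ for any fixed $P'>P/\delta$. Apply Lemma \ref{Lat}.

(b) We may take $a>1$. Then $\|L(a\lambda)\|_q\ge\|L(\lambda)\|_q$ by Jensen's inequality. Choose $z_0>0$ such that $L$ has jumps of size greater than $z_0$, so that $m_p\ge cz_0^p$. Let $B$ be the compound Poisson process of the jumps of size greater than $\eps z_0$. Its mean at time $\lambda$ is $O(\lambda)=o(\|L(\lambda)\|_2)$. By (a), the $L^q$ norm of $L-B$ at the times $\lambda$ and $a\lambda$ is eventually at most $C\sqrt\eps\|L(\lambda)\|_q$. So it suffices to show that $\limsup\|B(a\lambda)\|_q/\|B(\lambda)\|_q\le1$.

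Let $\rho$ be the rate of $B$ and $\Sigma_j$ the sum of its first $j$ jumps. Put $w_j=(\rho\lambda)^j\E|\Sigma_j|^q/j!$ and $W=\sum_jw_j=e^{\rho\lambda}\E|B(\lambda)|^q$. Splitting $\Sigma_j$ into two halves gives
\[
w_j\le2^q(\rho\lambda)^{\lfloor j/2\rfloor}W\le2^q(\rho\lambda)^{j/3}W,\qquad j\ge2 .
\]
For fixed $\delta>0$ we therefore have, eventually,
\[
\E|B(a\lambda)|^q\le\sum_ja^jw_j\le W\Big(a^{\delta q}+2^q\sum_{j>\delta q}\big(a(\rho\lambda)^{1/3}\big)^j\Big)\le W(a^{\delta q}+1).
\]
Take $q$-th roots and let $\delta\to0$.
\end{proof}

\section{SupOU processes}\label{S3}
\subsection{Preliminaries}
Let $L$ be a L\'evy process with Gaussian variance $b$ and L\'evy measure $\mu$. Let $M=\pi\times Leb$, and let $\Lambda$ be the independently scattered random measure on $(0,\infty)\times\R$ such that $\Lambda(E)$ has the law of $L(M(E))$. The supOU process \cite{BN} is
\[
X(t)=\int e^{s-\xi t}\1_{\{s\le\xi t\}}\Lambda(d\xi,ds).
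\]
The L\'evy measure of $X(1)$ has density $\mu((z,\infty))/z$ for $z>0$, and likewise for $z<0$. Thus $\E|X(1)|^q<\infty$ if and only if $\int_{|z|>1}|z|^q\mu(dz)<\infty$. Also, the cumulant function $\kappa_X$ is analytic at the origin if and only if $\int_{|z|>1}e^{c|z|}\mu(dz)<\infty$ for some $c>0$.

\emph{Throughout we assume that $\mu\ne0$, that $\E X(1)=0$, that $\E|X(1)|^\gamma<\infty$ for some $\gamma>1+\alpha$, and that}
\[
F(w):=\pi((0,w])\sim w^\alpha\ell(1/w),\qquad w\to0 .
\]
We write $m_p=k_p(L(1))$ and $\lambda_t=F(1/t)=t^{-\alpha+o(1)}$. For $f\ge0$, the variable $\int f\,d\Lambda$ is centered and infinitely divisible. Its Gaussian variance is $b\int f^2dM$, and its L\'evy measure is the image of $M\times\mu$ under $(\xi,s,z)\mapsto f(\xi,s)z$ \cite[Theorem 2.7]{RR}. Hence $k_p(\int f\,d\Lambda)=m_p\int f^pdM$.

Put $\psi(w)=\int(w-\xi)_+\pi(d\xi)$. This function is convex, vanishes for $w\le0$, and satisfies $0<\psi(w)\le w$ for $w>0$. Moreover $\psi(w)\sim wF(w)/(1+\alpha)$ at zero and $\psi(w)\sim w$ at infinity. So $wF(w)/\psi(w)$ is bounded, and $\psi(w')\sim\psi(w)$ whenever $w'\sim w$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give, for each $\eps>0$,
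\begin{equation}\label{Potter}
cs^{1+\alpha-\eps}\le\frac{\psi(sw)}{\psi(w)}\le Cs^{1+\alpha+\eps},\qquad s\ge1,\quad0<w\le1/s .
\end{equation}
The upper bound holds for all $w>0$.

\subsection{Integrated process}
By the stochastic Fubini theorem (see \cite[Section 4.1]{GLT2}), $X^*(t)=\int_0^tX(u)du$ equals $\int g_t\,d\Lambda$, where
\[
g_t(\xi,s)=\int_0^te^{s-\xi u}\1_{\{s\le\xi u\}}du,\qquad0\le g_t\le t,\qquad\int g_t\,dM=t .
\]
Let $R_t(y)=M(g_t>y)$, so that $R_t(y)\le t/y$. For $\rho,r>0$ and $0<v<1$ define
\[
\phi_\rho(r)=\frac1\rho\log^+\Big(\frac{e^{\rho r}-1}{\rho r}(1+\rho-\rho r)_+\Big),\qquad
\omega(v)=\alpha(1+\alpha)\int_0^\infty\phi_{1/v-1}(r)r^{\alpha-1}dr .
\]

\begin{lemma}\label{Ker}
The function $\omega$ extends to a positive continuous function on $[0,1]$, with $\omega(0)=\alpha$ and $\omega(1)=2^\alpha$. As $y\to\infty$, uniformly in $t>y$,
\begin{equation}\label{R}
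R_t(y)\sim\omega(y/t)\,t\,\psi(1/y-1/t).
\end{equation}
Moreover, $R_t(y)\le Ct\psi(1/y-1/t)$ for all $y>0$ and all large $t$.
\end{lemma}
\begin{proof}
We will use
\begin{equation}\label{el}
1+x/2\le x/(1-e^{-x})\le1+x,\qquad x>0 .
\end{equation}
It shows that $\phi_\rho(r)>0$ for $r<1$ and $\phi_\rho(r)=0$ for $r\ge2$. Also $\phi_\rho\le1$. Locally uniformly in $r\in(0,\infty)\setminus\{1\}$, we have $\phi_\rho(r)\to(1-r/2)_+$ as $\rho\to0$ and $\phi_\rho(r)\to r\1_{\{r<1\}}$ as $\rho\to\infty$. This proves the claims about $\omega$.

The kernel equals $e^s(1-e^{-\xi t})/\xi$ for $s\le0$ and $(1-e^{s-\xi t})/\xi$ for $0\le s\le\xi t$. So the set $\{s:g_t(\xi,s)>y\}$ has length
\[
\log^+\frac{(e^{\xi t}-1)(1-\xi y)_+}{\xi y}=\rho\,\phi_\rho(\xi/w),\qquad w=\frac1y-\frac1t,\quad\rho=tw .
\]
Hence $R_t(y)=twF(w)\int\phi_\rho\,d\pi_w$, where $\pi_w((0,r])=F(wr)/F(w)$. As $y\to\infty$ we have $w\to0$, so $\pi_w$ converges weakly on $[0,2]$ to $\alpha r^{\alpha-1}dr$. Passing to a subsequence along which $\rho$ converges in $[0,\infty]$ gives \eqref{R}. For bounded $y$, the last claim follows from $R_t(y)\le t/y$ and $\psi(1/(2y))\ge c/y$.
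\end{proof}

In particular, for fixed $v\in(0,1)$,
\begin{equation}\label{G}
R_t(vt)\sim G(v)\lambda_t,\qquad G(v)=\omega(v)(1/v-1)^{1+\alpha}/(1+\alpha).
\end{equation}

\subsection{Partial sum process}
For integer $t$, $X^+(t)=\sum_{i=1}^tX(i)=\int g_t^+d\Lambda$ with $g_t^+=\sum_{i=1}^te^{s-\xi i}\1_{\{s\le\xi i\}}$. Again $0\le g_t^+\le t$ and $\int g_t^+dM=t$.

\begin{lemma}
Lemma \ref{Ker} holds with $R_t^+(y)=M(g_t^+>y)$ in place of $R_t(y)$.
\end{lemma}
\begin{proof}
Comparing the $i$-th term with the integral over $[i-1,i]$ gives
\[
e^{-\xi}g_t(\xi,s)\le g_t^+(\xi,s)\le e^{\xi}g_t(\xi,s-\xi).
\]
By \eqref{el}, both kernels are at most $(1+\xi)/(1/t+\xi/2)$. For $y\ge4$, either kernel can therefore exceed $y$ only if $\xi<4w$, where $w=1/y-1/t$. It follows that $R_t(ye^{4w})\le R_t^+(y)\le R_t(ye^{-4w})$. Since $e^{\pm4w}/y-1/t=w(1+O(1/y))$, both bounds are equivalent to the right side of \eqref{R}. The uniform bound follows as before.
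\end{proof}

From now on $Y$ is $X^*$ or $X^+$, with $t$ an integer in the second case, and $g_t,R_t$ refer to its kernel. We put $f_t=g_t/t$ and $Z_t=Y(t)/t$.

\section{Moments of integrated and partial sum process}\label{S4}

\begin{lemma}\label{Pow}
Uniformly in $q\ge q_0$, we have $K_q\asymp q^{-1-\alpha}$ and, as $t\to\infty$,
\[
\int f_t^q\,dM\sim K_qt^{-\alpha}\ell(qt)\asymp t\,\psi(1/(qt)).
\]
For each fixed $p>1$, $\int f_t^pdM\le t^{-\min\{\alpha,p-1\}+o(1)}$.
\end{lemma}
\begin{proof}
The last claim follows from $\int g_t^pdM\le Ct\int_0^ty^{p-1}\psi(1/y)dy$. For the first, the substitution $v=1/(1+s/q)$ gives
\[
\int f_t^qdM=\int_0^1qv^{q-1}R_t(vt)dv=\int_0^\infty(1+s/q)^{-q-1}R_t\Big(\frac t{1+s/q}\Big)ds .
\]
Divide by $t\psi(1/(qt))$. By Lemma \ref{Ker} and \eqref{Potter}, for fixed $s$ the integrand is equivalent to $(1+s/q)^{-q-1}\omega(1/(1+s/q))s^{1+\alpha}$. Both expressions are bounded by $C(1+s)^{\alpha+\eps-q_0}$, which is integrable for small $\eps$. Dominated convergence, along sequences with $q$ converging in $[q_0,\infty]$, gives the claim with $K_q$ replaced by $\int_0^1qv^{q-1}G(v)dv$.

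It remains to evaluate this integral. By the proof of Lemma \ref{Ker}, $G(v)$ is the measure of $\{g_1>v\}$ under $\alpha\xi^{\alpha-1}d\xi\,ds$, where $g_1$ is the kernel of $X^*(1)$. Since $\int g_1^qds=\int_0^1((1-e^{-\xi u})/\xi)^{q-1}du$, the integral equals $K_q$.
\end{proof}

So \eqref{main} is the same as $\E|Z_t|^q\sim k_q(Z_t)$. With $p=\min\{2,1+\alpha\}$ we also have $\eta_{Z_t}(1)\le C\int f_t^pdM$. Hence, for some $c_0>0$ and all large $t$,
\begin{equation}\label{eta}
\eta_{Z_t}(1)\le\delta_t^4,\qquad\delta_t:=t^{-c_0}.
\end{equation}

\begin{theorem}\label{T1}
Let $0<c_1<\alpha/\log2$. Then \eqref{main} holds as $t\to\infty$, uniformly over those $q\in[q_0,c_1\log t]$ for which $m_q<\infty$.
\end{theorem}
\begin{proof}
Take $p=2$ if $q_c\ge2$, and $q_c<p<\min\{q_0,2\}$ otherwise. Then $m_p<\infty$ and $\kappa_0:=\min\{\alpha,p-1\}/p>\alpha/q_0$. By Lemma \ref{Pow}, $k_p(Z_t)^{1/p}\le t^{-\kappa_0+o(1)}$. By \eqref{G} with $v=1/2$, $k_q(Z_t)^{1/q}\ge c\lambda_t^{1/q}$. We apply Lemma \ref{One} to $Z_t$ with $h=t^{-\kappa}$ and $0<\kappa<\kappa_0$, so that $k_p(Z_t)/h^p\to0$.

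If $q$ stays bounded, choose $\kappa>\alpha/q_0$. Then $h=o(k_q(Z_t)^{1/q})$ and $\bar\nu(h)\le k_p(Z_t)/h^p\to0$.

If $q\to\infty$, choose $\kappa$ so small that $c_1\log2+\kappa q_0<\alpha$. Then
\[
q^2h/k_q(Z_t)^{1/q}\le t^{-\kappa+o(1)},\qquad2^q\bar\nu(h)\le2^qk_{q_0}(Z_t)/h^{q_0}\to0 .
\]
In both cases Lemma \ref{One} gives the result.
\end{proof}

\begin{theorem}\label{T2}
Relation \eqref{norm} holds as $t\to\infty$, uniformly over all $q\ge q_0$ for which $m_q<\infty$.
\end{theorem}
\begin{proof}
Suppose that $q$ stays bounded. Apply Lemma \ref{One} with $p$ as above and $h=\lambda_t^\kappa$, where $1/q_0<\kappa<1/p$. This gives $\E|L(\lambda_t)|^q\sim\lambda_tm_q$, and Theorem \ref{T1} yields \eqref{norm}.

Suppose that $q\to\infty$. Then $K_q^{1/q}\to1$, and we must show that $\|Z_t\|_q\sim\|L(\lambda_t)\|_q$. Fix $\eps\in(0,1)$ and let $E=\{f_t>1-\eps\}$. For $E'\subset E$, the conditional mean of $\Lambda(E')$ given $\Lambda(E)$ is $\Lambda(E)M(E')/M(E)$. So the conditional mean of $Z_t$ is $\Lambda(E)$ times the average of $f_t$ over $E$. By Jensen's inequality, \eqref{G} and Lemma \ref{Time}(b),
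\[
\|Z_t\|_q\ge(1-\eps)\|L(M(E))\|_q\sim(1-\eps)\|L(\lambda_t)\|_q .
\]
In the other direction, $f_t\1_{\{f_t>\eps\}}=\int_0^1\1_{\{f_t>\max(v,\eps)\}}dv$. Minkowski's and Jensen's inequalities give
\[
\Big\|\int_{\{f_t>\eps\}}f_t\,d\Lambda\Big\|_q\le\|L(R_t(\eps t))\|_q\sim\|L(\lambda_t)\|_q .
\]
Let $Z=\int_{\{f_t\le\eps\}}f_t\,d\Lambda$. By Lemma \ref{Pow}, $k_2(Z)\le\lambda_t^\delta$ for some $\delta>0$, and
\[
k_p(Z)\le m_p\eps^{p-q_0}\int f_t^{q_0}dM\le C\lambda_tm_p\eps^{p/2},\qquad p\ge2q_0 .
\]
Lemma \ref{Time}(a) gives $\limsup\|Z\|_q/\|L(\lambda_t)\|_q\le C\sqrt\eps$. Let $\eps\to0$.
\end{proof}

\begin{example}
Let $L$ be a centered Poisson process of rate one, and let $q\sim c\log t$. The $q$-th moment of a Poisson variable with mean $\lambda_t$ is $e^{-\lambda_t}\sum_jj^q\lambda_t^j/j!$. So Theorem \ref{T2} gives
\[
\|Y(t)\|_q/t\to\max_{j\ge1}\,j\,e^{-\alpha j/c}.
\]
Relation \eqref{main} would give the term $j=1$, which is not the largest when $c>\alpha/\log2$. Thus \emph{the constant in Theorem \ref{T1} is sharp}. There are infinitely many further transitions, at $c=\alpha/\log(1+1/j)$.
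\end{example}

We now decide when no transition occurs at any order. Put
\[
d_n^\pm=\frac{\psi(1/n)}{n!}\int_{\pm z>0}|z|^n\mu(dz)\quad(n\ge2),\qquad d_0^\pm=d_1^\pm=d_2^\pm,
\]
and let $d_n=d_n^++d_n^-$ and $\Delta_\pm(s)=\sum_{n\ge0}d_n^\pm s^n$. We write $[s^n]$ for the coefficient of $s^n$.

\begin{theorem}\label{T3}
Suppose that $\kappa_X$ is analytic at the origin. Then \eqref{main} holds as $t\to\infty$ uniformly over all $q\ge q_0$ if and only if, for some $\eps>0$ and both signs,
\begin{equation}\label{M}
[s^n]\,e^{\eps\Delta_\pm(s)}=O(d_n),\qquad n\to\infty .
\end{equation}
\end{theorem}

\begin{remark}\label{Rem}
By induction on the convolution powers, \eqref{M} follows from
\begin{equation}\label{M2}
\textstyle\sum_{j=0}^nd_jd_{n-j}=O(d_n).
\end{equation}
If $d_n^-=O(d_n^+)$ or $d_n^+=O(d_n^-)$, the two conditions are equivalent, as the quadratic term of the exponential shows.
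\end{remark}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\nu$ be the L\'evy measure of $Z_t$. By Lemma \ref{Pow} and \eqref{Potter}, uniformly in $q\ge q_0$,
\begin{equation}\label{cmp}
\int_{\pm y>0}|y|^q\nu(dy)=t^{-\alpha+o(1)}\,\psi(1/q)\int_{\pm z>0}|z|^q\mu(dz).
\end{equation}

\textbf{Necessity.} Fix a large $t$. Then $\E|Z_t|^n\le Cn!\,d_n$ for all $n$. Consider the plus sign, and assume that $\mu((0,\infty))>0$, since otherwise there is nothing to prove. Choose $h$ so that $\nu$ charges both $(0,h]$ and $(2h,\infty)$. Write $Z_t=A+B$, where $B$ is the sum of the jumps in $(h,\infty)$. As $A$ still has positive jumps, $P(A>0)>0$. Hence $\E B^n\le Cn!\,d_n$.

The interval $(0,h]$ contributes $O(h^j)$ to $\int y^j\nu(dy)$, while $(h,\infty)$ contributes at least $c(2h)^j$. So \eqref{cmp} gives $\int_{y>h}y^j\nu(dy)\ge\eps j!\,d_j^+$ for some $\eps>0$ and all $j\ge0$. Therefore $\E B^n/n!\ge e^{-\nu((h,\infty))}[s^n]e^{\eps\Delta_+(s)}$, and \eqref{M} follows. The minus sign is symmetric.

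\textbf{Sufficiency.} By Theorem \ref{T1} we may assume that $q\ge c_1\log t$. The quadratic term in \eqref{M} gives $d_{n-1}\le Cd_n$. Hence $m_n/m_{n-1}\ge cn$ and $m_n\ge c^nn!$. Analyticity gives $m_n\le C^nn!$, and log-convexity gives $(m_n/m_{n-1})^n\le m_{2n}/m_n\le(Cn)^n$. Thus $m_n/m_{n-1}\asymp n$. Using log-convexity once more, and then \eqref{cmp} with $q\ge c_1\log t$, we get
\begin{equation}\label{int}
m_n^{1-\theta}m_{n+1}^\theta\le Cm_{n+\theta}\quad(0\le\theta\le1),\qquad k_q(Z_t)\ge(cq)^q .
\end{equation}
Write $Z_t=A+B$, where $B$ is the sum of the jumps with $|y|>1$, and let $J$ be their number. By \eqref{eta} and Lemma \ref{FN}, $P(|A|>\delta_t)\le3\delta_t$ and $\E e^{s|A|}\le C_s$ for every $s$. We split $\E|Z_t|^q$ into three parts.

On $\{J=0\}$ the contribution is at most $\E|A|^q\le C_s(q/s)^q$. This is $o(k_q(Z_t))$ if $s$ is large.

On $\{J=1,\ |A|\le\delta_t\}$ the contribution is
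\[
e^{-\bar\nu(1)}\int_{|y|>1}\E\big[|A+y|^q;\,|A|\le\delta_t\big]\,\nu(dy).
\]
For $|y|>\max\{1,q\sqrt{\delta_t}\}$ we have $|A+y|^q\sim|y|^q$ uniformly. The other $y$ contribute at most $(2+2q\sqrt{\delta_t})^q=o(k_q(Z_t))$, both to this integral and to $k_q(Z_t)$. So this part is equivalent to $k_q(Z_t)$.

Let $\mathcal R$ be the remaining event. By \eqref{cmp} there is $\lambda=t^{-\alpha+o(1)}$ such that $\int_{\pm y>1}|y|^n\nu(dy)\le\lambda n!\,d_n^\pm$ for all $n\ge0$. Let $B^\pm$ be the absolute sums of the positive and of the negative jumps in $B$, and let $J^\pm$ count them. By \eqref{M},
\[
\E[(B^\pm)^n;J^\pm\ge2]\le n!\,[s^n]\sum_{j\ge2}\frac{(\lambda\Delta_\pm(s))^j}{j!}\le C\lambda^2n!\,d_n .
\]
Also $\E[(B^\pm)^n;J^\pm=1]\le\lambda n!\,d_n$, $P(J^\mp\ge1)\le C\lambda$ and $|B|\le\max\{B^+,B^-\}$. Hence
\[
\E[|B|^n;J\ge2]\le C\lambda^2n!\,d_n,\qquad\E[|B|^n;J=1]\le\lambda n!\,d_n .
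\]
Choose $s$ so that $d_{n-j}\le(s/2)^jd_n$ for all $j\le n$. We have $\E|A|^j\le Cj!\,s^{-j}$ and, by the Cauchy-Schwarz inequality, $\E[|A|^j;|A|>\delta_t]\le C\sqrt{\delta_t}\,j!\,s^{-j}$. The binomial theorem now gives
\[
\E[|Z_t|^n;\mathcal R]\le C\big(\lambda^2+\lambda\sqrt{\delta_t}\big)\,n!\,d_n .
\]
By H\"older's inequality and \eqref{int}, the same bound holds for real $q$, with $m_q\psi(1/q)$ in place of $n!\,d_n$. By \eqref{cmp}, it is $o(k_q(Z_t))$.
\end{proof}

\begin{example}\label{Ex}
Suppose that $\mu((z,\infty))\asymp z^\theta e^{-az}$ as $z\to\infty$, and that $\mu((-\infty,-z))\le C\mu((z,\infty))$ for all $z>0$. Then $d_n\asymp d_n^+\asymp a^{-n}e_n$, where $e_n=n^{\theta-1-\alpha}\ell(n)$. By regular variation, $\sum_je_je_{n-j}\asymp e_n\sum_{j\le n}e_j$. By Remark \ref{Rem}, \eqref{main} holds uniformly over all $q\ge q_0$ if and only if
\begin{equation}\label{sum}
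\textstyle\sum_nn^{\theta-1-\alpha}\ell(n)<\infty .
\end{equation}
This holds for $\theta<\alpha$ and fails for $\theta>\alpha$. Centered gamma marginals have $\theta=0$. Inverse Gaussian marginals have $\theta=-1/2$, and so do normal inverse Gaussian marginals with exponential tails, after a change of sign if necessary.
\end{example}

\section{Tails of integrated and partial sum process}\label{S5}
Let $\sigma_t^2$ and $\nu_t$ be the Gaussian variance and the L\'evy measure of $Y(t)$. Put
\[
T_t^\pm(x)=\nu_t(\pm y>x)=\int_{\pm z>0}R_t(x/|z|)\mu(dz),\qquad T_t=T_t^++T_t^- .
\]
The central scale $a_t$ is the unique solution $a>0$ of
\[
\sigma_t^2/a^2+\int\min\{1,y^2/a^2\}\nu_t(dy)=1 .
\]
We use the following condition on the small jumps: for some $p\in[0,1+\alpha)$,
\begin{equation}\label{D}
V(v):=\int_{|z|>v}|z|^p\mu(dz)\quad\text{satisfies}\quad V(v/2)=O(V(v)),\quad v\to0 .
\end{equation}
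It holds if $\int_{|z|\le1}|z|^p\mu(dz)<\infty$ for some $p<1+\alpha$, and so \emph{always when $\alpha>1$}. It also holds if $\mu(|z|>v)$ is regularly varying at zero.

\begin{lemma}\label{Reg}
Fix $u>0$ with $\mu(|z|>u)>0$, and let $x\to\infty$ with $v:=x/t\le u$. Then
\begin{gather}
T_t(x)\sim t\int_{|z|>v}\omega\Big(\frac v{|z|}\Big)\psi\Big(\frac{|z|-v}x\Big)\mu(dz)\ge ct\psi(1/x),\label{Ta}\\
\int_{|y|>x}|y|\nu_t(dy)\le CxT_t(x).\label{Tb}
\end{gather}
If \eqref{D} holds, or if $v$ is kept away from zero, then
\begin{equation}\label{Tc}
\lim_{\eps\to0}\limsup_{x\to\infty}\,\sup_t\frac{T_t((1-\eps)x)}{T_t(x)}=1 .
\end{equation}
\end{lemma}
\begin{proof}
The lower bound in \eqref{Ta} comes from a compact subset of $\{|z|>u\}$ of positive measure. For fixed $y_0$, the values $|z|>x/y_0$ contribute to either side of the equivalence at most
\[
C(t/x)\int_{|z|>x/y_0}|z|\mu(dz)=O(tx^{-\gamma})=o(t\psi(1/x)).
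\]
For the other values \eqref{R} applies, with a relative error that vanishes as $y_0\to\infty$. This proves \eqref{Ta}.

For $s\ge1$, Lemma \ref{Ker} gives $T_t(sx)\le Ct\int\psi((|z|-v)/(sx))\mu(dz)$. Use \eqref{Potter} for $|z|\le x$, and $\psi(w)\le Cw^{1+\alpha/2}$ for $|z|>x$. This gives
\[
T_t(sx)\le Cs^{-1-\alpha/2}(T_t(x)+tx^{-\gamma}),
\]
and integration in $s$ proves \eqref{Tb}.

For \eqref{Tc} we first show that
\begin{equation}\label{key}
t\psi(1/t)\,\mu(|z|>v/2)\le CT_t(x).
\end{equation}
For $v$ away from zero this follows from \eqref{Ta}. For small $v$ and $2v<|z|\le x$, \eqref{Potter} gives $\psi((|z|-v)/x)\ge c(|z|/v)^p\psi(1/t)$. So by \eqref{D},
\[
T_t(x)\ge ct\psi(1/t)v^{-p}(V(2v)-V(x))\ge ct\psi(1/t)v^{-p}V(v/2),
\]
which implies \eqref{key}.

Now replace $x$ by $(1-\eps)x$ in \eqref{Ta}. For $|z|>(1+\sqrt\eps)v$, the integrand changes by a factor that tends to one uniformly as $\eps\to0$. For $(1-\eps)v<|z|\le(1+\sqrt\eps)v$, the new integrand is at most $C\psi(4\sqrt\eps/t)\le C\sqrt\eps\,\psi(1/t)$, by convexity. By \eqref{key}, this part is at most $C\sqrt\eps\,T_t(x)$.
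\end{proof}

Let $\bar\Phi$ be the tail of the standard normal distribution.

\begin{theorem}\label{T4}
Suppose that \eqref{D} holds and $\mu(|z|>u)>0$. As $t\to\infty$ and $x/a_t\to\infty$ with $x\le ut$,
\[
P(\pm Y(t)>x)=(1+o(1))\bar\Phi(x/a_t)+T_t^\pm(x)+o(T_t(x)).
\]
In particular,
\begin{equation}\label{tail}
P(|Y(t)|>x)\sim2\bar\Phi(x/a_t)+T_t(x).
\end{equation}
In the range $\delta t\le x\le ut$, with $\delta>0$ fixed, condition \eqref{D} is not needed.
\end{theorem}
\begin{proof}
By symmetry, consider the plus sign. Note that Lemma \ref{Reg} also applies with a slightly larger $u$. From \eqref{Ta} and \eqref{eta} we get $t^{1/(2+\alpha)}\le a_t\le t^{1-c}$. Iterating \eqref{Tc}, we find $x_0$ and $D\ge1$ such that
\begin{equation}\label{dbl}
T_t(x')\le C(x/x')^DT_t(x),\qquad x_0\le x'\le x\le ut .
\end{equation}
From now on, measure $Y=Y(t)$ and $x$ in units of $a_t$, and drop the index $t$. Then $x\to\infty$. By \eqref{Tb}, $\eta_Y(1)\le C$, so $\eta_Y(x)\le C/x$. Put $\theta=T(1)$, which lies in $[t^{-1-\alpha},1]$ by \eqref{Ta}. Put $h=\theta^\kappa$, where $\kappa\in(0,1/(4D)]$ is so small that $ha_t\to\infty$.

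\textbf{Case $x\ge1/h$.} By \eqref{dbl}, $T(x)\ge c\theta x^{-D}\ge cx^{1-s}$, where $s=D+1+1/\kappa$. In particular, $\bar\Phi(x)=o(T(x))$. Fix a small $\eps$ and write $Y=A+B$, where $B$ is the sum of the jumps with $|y|>\eps x/s$. Lemma \ref{FN} gives $P(|A|>\eps x)=O(x^{-s})=o(T(x))$. The mean number of jumps in $B$ is $O(T(x))$, which tends to zero. Hence $P(B>x')=T^+(x')+o(T(x))$ for $x'=(1\pm\eps)x$. Therefore
\[
T^+((1+\eps)x)-o(T(x))\le P(Y>x)\le T^+((1-\eps)x)+o(T(x)),
\]
and \eqref{Tc} completes this case.

In the original units, the same argument covers $\delta t\le x\le ut$ without \eqref{D}. Indeed, in that range $\eta_Y(x)\le t^{-c}$ by \eqref{eta}, and $T_t(x)\ge t^{-1-\alpha}$ by \eqref{Ta}.

\textbf{Case $x<1/h$.} Now $h\to0$. Write $Y=A+B$, where $B$ is the sum of the jumps with $|y|>h$, and put $m=T(h)$. By \eqref{dbl}, $m\le C\theta^{3/4}\le Ch^3$ and $T(x)\ge c\theta^{5/4}$. Thus $m^2=o(T(x))$, and
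\begin{equation}\label{exp}
P(Y>x)=e^{-m}P(A>x)+e^{-m}\int_{|y|>h}P(A>x-y)\nu(dy)+o(T(x)).
\end{equation}
By \eqref{Tb}, $\E A=O(m)$. By the definition of $a_t$, the variance of $A$ lies in $[1-m,1]$. Its cumulants of order $j\ge3$ are at most $h^{j-2}$ in absolute value.

We use the following form of Cram\'er's theorem \cite[Lemma 2.3]{SS}. If a standardized variable has $j$-th cumulant at most $j!\,\epsilon^{j-2}$ in absolute value for all $j\ge3$, then its tail at $x'$ is equivalent to $\bar\Phi(x')$ as $\epsilon\to0$, uniformly for $0\le x'=o(\epsilon^{-1/3})$. It gives $P(\pm A>x')\sim\bar\Phi(x')$ for $1\le x'\le h^{-1/4}$. Since $\bar\Phi(h^{-1/4})$ is smaller than any power of $\theta$, monotonicity yields
\[
P(\pm A>x')=(1+o(1))\bar\Phi(x')+o(T(x)),\qquad\text{uniformly in }x'\ge1 .
\]
It remains to split the integral in \eqref{exp}. The part $y\le1/x$ is at most $mP(A>x-1/x)=o(\bar\Phi(x)+T(x))$. By \eqref{dbl}, the part $1/x<y\le(1-\eps)x$ is at most
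\[
T(1/x)P(A>\eps x)\le Cx^{2D}T(x)\bar\Phi(\eps x)+o(T(x))=o(T(x)).
\]
The rest lies between $P(A>-\eps x)T^+((1+\eps)x)$ and $T^+((1-\eps)x)$. Apply \eqref{Tc} again.
\end{proof}

\begin{example}
Let $\alpha>1$, so that $a_t=O(\sqrt t)$. For $x\to\infty$ with $x=o(t)$, \eqref{Ta} and dominated convergence give
\[
T_t(x)\sim\frac\alpha{1+\alpha}\,m_{1+\alpha}\,t\,x^{-1-\alpha}\ell(x).
\]
Hence $P(|Y(t)|>t^s)=t^{-((1+\alpha)s-1)+o(1)}$ for $1/2<s<1$. The scaling function found in \cite{GLT1} is $\max\{q/2,q-\alpha\}$, and its Legendre transform at $s$ is $\alpha(2s-1)$. The true exponent is larger by $(\alpha-1)(1-s)$. So the upper bound obtained from the scaling function is attained at no intermediate scale.
\end{example}

\begin{example}
Condition \eqref{D} cannot simply be dropped. Take $Y=X^*$, $b=0$, $F(w)=w^\alpha$ on $[0,1]$, and $1+\alpha<\beta<2$. Let $\mu$ have mass $z_k^{-\beta}$ at each point $z_k=2^{-2^k}$. Define $t$ and $x$ by $t^\alpha=kz_k^{-\beta}$ and $x=z_kt$.

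By Lemma \ref{Ker}, the atoms above $z_k$ contribute $O(z_{k-1}^{\beta-1-\alpha})$ to $T_t(x)$ and to $\eta_{Y(t)}(x)$. The other atoms contribute nothing to the first and $O(1/k)$ to the second. So $x/a_t\ge c\sqrt k$, and the right side of \eqref{tail} is $O(e^{-ck})$. However, $T_t(2x/3)\asymp1/k$ by \eqref{G}. Two jumps greater than $2x/3$ and Lemma \ref{FN} then give $P(Y(t)>x)\ge c/k^2$.
\end{example}

We finally pass beyond the scale $t$. If $\mu$ has bounded support on the right, then $T_t^+(x)$ vanishes for large $x/t$, so we exclude this case. Put
\[
N(u)=\int_u^\infty\psi(z/u-1)\mu(dz),\qquad u\ge1,
\]
and let $\mathsf n$ be the measure on $(1,\infty)$ with tail $N$.

\begin{theorem}\label{T5}
Suppose that $\kappa_X$ is analytic at the origin and $\mu((z,\infty))>0$ for all $z$. Then $P(Y(t)>x)\sim T_t^+(x)$ as $t\to\infty$, uniformly in $x\ge t$, if and only if
\begin{equation}\label{OS}
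\mathsf n*\mathsf n((u,\infty))=O(N(u)),\qquad u\to\infty .
\end{equation}
\end{theorem}
\begin{proof}
Let $U(u)=T_t^+(ut)$. Write $Z_t=A+B$, where $B$ is the sum of the jumps in $(1,\infty)$. Their intensity $\mathsf n_t$ has tail $U$. We use two elementary facts about finite measures on $(1,\infty)$. If one tail is at most $C$ times another, then the tails of the $j$-fold convolutions satisfy the same inequality with $C^j$. Also, \eqref{OS} implies $N(u-1)\le CN(u)$ for $u\ge2$, and hence $N(u)\ge ce^{-Cu}$.

We first claim that, if $N(u)\ge ce^{-Cu}$, then uniformly in $u\ge1$
\begin{equation}\label{U}
U(u)\sim t\int_u^\infty\omega(u/z)\,\psi\Big(\frac{z/u-1}t\Big)\mu(dz)=t^{-\alpha+o(1)}N(u).
\end{equation}
The values $z>u\log^2t$ contribute to $U$, to the middle expression and to $N$ at most
\[
C\int_{z>u\log^2t}z\,\mu(dz)\le Ce^{-cu\log^2t}=o(t^{-1-\alpha}N(u)).
\]
For the other values \eqref{R} applies. Moreover, by \eqref{Potter}, $\psi(w/t)=t^{-1-\alpha+o(1)}\psi(w)$ uniformly for $0<w\le\log^2t$. This proves \eqref{U}.

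\textbf{Necessity.} For each large $t$ we have $P(A>-1)\ge1/2$. Considering exactly three jumps in $B$,
\[
2U(u)\ge P(Z_t>u)\ge c\,\mathsf n_t^{*3}((u+1,\infty))\ge c\,U(1)\,\mathsf n_t^{*2}((u,\infty)).
\]
So $\mathsf n_t$ satisfies the analogue of \eqref{OS}, and $U(u)\ge c_te^{-C_tu}$. By Lemma \ref{Ker} and the convexity of $\psi$, $U\le CN$. Thus \eqref{U} applies. It gives $U\asymp N$ for a fixed, possibly larger, $t$. Hence $\mathsf n$ satisfies \eqref{OS}.

\textbf{Sufficiency.} For $u$ in a bounded interval, $T_t(ut)\asymp U(u)\asymp\lambda_t$ by \eqref{Ta}, and Theorem \ref{T4} gives the result. So let $u\ge u_1$, with $u_1$ large and fixed. By induction, $\mathsf n^{*j}((v,\infty))\le C^{j-1}N(v)$. By \eqref{U}, two or more jumps therefore contribute at most $t^{-2\alpha+o(1)}N(v)$ to $P(B>v)$. Hence $P(B>v)\sim U(v)$ uniformly in $v\ge1$.

Next, with $\delta=\delta_t$ from \eqref{eta}, we show that $U(u-\delta)\sim U(u+\delta)$. For $z>u+\sqrt\delta$, the two integrands in \eqref{U} are uniformly equivalent. For $u-\delta<z\le u+\sqrt\delta$ we have
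\[
z/(u-\delta)-1\le4\sqrt\delta/u,\qquad z/(u-1)-1\ge1/(2u).
\]
By convexity, these $z$ contribute to $U(u-\delta)$ at most $C\sqrt\delta\,U(u-1)\le\sqrt\delta\,t^{o(1)}U(u)$, which is negligible.

Now condition on $A$ in $P(A+B>u)$. By Lemma \ref{FN}, $P(|A|>\delta)\le3\delta$. So the event $\{|A|\le\delta\}$ contributes $(1+o(1))U(u)$. On $\{|A|>\delta,\ A\le u-1\}$, the conditional probability is at most
\[
2U(u-A)\le t^{o(1)}e^{C\max(A,0)}U(u).
\]
By Lemma \ref{FN} and the Cauchy-Schwarz inequality, this event contributes at most $\sqrt\delta\,t^{o(1)}U(u)$. Finally, $P(A>u-1)\le e\,\delta^{4(u-1)}$, while $U(u)\ge ct^{-1-\alpha}e^{-Cu}$. So the last event is negligible if $u_1$ is large enough.
\end{proof}

\begin{remark}
In the setting of Example \ref{Ex},
\[
N(u)=\int_0^\infty F(w)\,\mu((u+uw,\infty))\,dw\asymp u^{\theta-1-\alpha}\ell(u)e^{-au},
\]
and \eqref{OS} is again equivalent to \eqref{sum}. The three families of marginals named there also satisfy \eqref{D}. For them, and for every $\alpha>0$, relation \eqref{main} holds uniformly over all $q\ge q_0$, and
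\[
P(Y(t)>x)\sim\bar\Phi(x/a_t)+T_t^+(x)
\]
whenever $t\to\infty$ and $x/a_t\to\infty$, with no upper restriction on $x$.

Two questions are left open. When \eqref{M} fails, Theorem \ref{T2} determines the moments of the highest orders only through their $q$-th roots. When \eqref{D} or \eqref{OS} fails, we give no replacement for the tail formula in the corresponding zone.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BN} Barndorff-Nielsen, O.E. (2001). Superposition of Ornstein-Uhlenbeck type processes. \emph{Theory Probab. Appl.} \textbf{45} 175--194.
\bibitem{BGT} Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1989). \emph{Regular Variation}. Cambridge University Press.
\bibitem{CNW} Chover, J., Ney, P. and Wainger, S. (1973). Functions of probability measures. \emph{J. Analyse Math.} \textbf{26} 255--302.
\bibitem{GLST} Grahovac, D., Leonenko, N.N., Sikorskii, A. and Taqqu, M.S. (2019). The unusual properties of aggregated superpositions of Ornstein-Uhlenbeck type processes. \emph{Bernoulli} \textbf{25} 2029--2050.
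\bibitem{GLT1} Grahovac, D., Leonenko, N.N. and Taqqu, M.S. (2019). Limit theorems, scaling of moments and intermittency for integrated finite variance supOU processes. \emph{Stochastic Process. Appl.} \textbf{129} 5113--5150.
\bibitem{GLT2} Grahovac, D., Leonenko, N.N. and Taqqu, M.S. (2021). Intermittency and infinite variance: the case of integrated supOU processes. \emph{Electron. J. Probab.} \textbf{26} 1--31.
\bibitem{GLT3} Grahovac, D., Leonenko, N.N. and Taqqu, M.S. (2021). Intermittency and multiscaling in limit theorems. arXiv:2104.06006.
\bibitem{GM} Grahovac, D. and Miki\'c, M. (2026). Limit theorems for integrated mixed moving average processes. arXiv:2612.07117.
\bibitem{La} Lata\l a, R. (1997). Estimation of moments of sums of independent real random variables. \emph{Ann. Probab.} \textbf{25} 1502--1513.
\bibitem{LN} Lifshits, M.A. and Nikitin, S.E. (2021). Large deviations of Telecom processes. arXiv:2107.11846.
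\bibitem{Na} Nagaev, S.V. (1979). Large deviations of sums of independent random variables. \emph{Ann. Probab.} \textbf{7} 745--789.
\bibitem{RR} Rajput, B.S. and Rosi\'nski, J. (1989). Spectral representations of infinitely divisible processes. \emph{Probab. Theory Related Fields} \textbf{82} 451--487.
\bibitem{Ro} Rozovskii, L.V. (1989). Probabilities of large deviations of sums of independent random variables with common distribution function in the domain of attraction of the normal law. \emph{Theory Probab. Appl.} \textbf{34} 625--644.
\bibitem{SS} Saulis, L. and Statulevi\v cius, V.A. (1991). \emph{Limit Theorems for Large Deviations}. Kluwer, Dordrecht.
\bibitem{SW} Shimura, T. and Watanabe, T. (2005). Infinite divisibility and generalized subexponentiality. \emph{Bernoulli} \textbf{11} 445--469.
\bibitem{WY} Watanabe, T. and Yamamuro, K. (2010). Ratio of the tail of an infinitely divisible distribution on the line to that of its L\'evy measure. \emph{Electron. J. Probab.} \textbf{15} 44--74.
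\end{thebibliography}

\end{document}
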